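# A direct proof that fundamental groups of curves vary in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give a short proof of a theorem of Saïdi and Tamagawa: in characteristic $p>0$, the geometric fundamental group varies in every non-isotrivial family of hyperbolic curves. The proof does not use Tamagawa's specialisation theorem. It needs only Raynaud's theta divisor and classical facts about curves and abelian varieties.

**Contents**

§0. Introduction
§1. Raynaud's Theta Divisor and the $p$-Rank of Étale Covers
§2. Torsion Points on Subvarieties of Abelian Varieties
§3. Fundamental Groups in Non-isotrivial Families of Curves
§4. Proofs of the Main Theorems

## §0. Introduction

Over an algebraically closed field of characteristic $0$, all proper smooth connected curves of a given genus $g\ge2$ have isomorphic étale fundamental groups. In characteristic $p>0$ this remains true of the maximal prime-to-$p$ quotient (cf. [SGA1]). The full group, however, also records the $p$-rank of every étale cover, so it may change as the curve moves.

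Let $\mathcal M_{g,k}$ be the coarse moduli space of such curves over a field $k$ of characteristic $p$. For $x\in\mathcal M_{g,k}$, write $\pi_1(x)$ for the fundamental group of the curve given by a geometric point above $x$. When $x\in\overline{\{y\}}$, Grothendieck constructed a surjective **specialisation homomorphism** $\pi_1(y)\to\pi_1(x)$. After partial results of Pop–Saïdi [PS] and Raynaud [R2], Tamagawa [T3] proved the following.

**Theorem A.** *If $x\in\mathcal M_{g,\mathbb F_p}$ is a closed point and $y\ne x$ specialises to $x$, then $\pi_1(y)\to\pi_1(x)$ has non-trivial kernel.*

Saïdi asked whether, for some field $k$, the group $\pi_1$ can be constant on a subvariety of $\mathcal M_{g,k}$ of positive dimension. He excluded complete subvarieties in [S]. The general answer is the main theorem of Saïdi–Tamagawa ([ST], Theorem C).

**Theorem B.** *For every field $k$ of characteristic $p$, every subvariety of $\mathcal M_{g,k}$ of positive dimension contains points $y$ and $x\in\overline{\{y\}}$ with $\pi_1(y)\not\simeq\pi_1(x)$.*

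The proof in [ST] is a reduction to a refined form of Theorem A. It therefore rests on the fifty pages of [T3], which involve Hrushovski's Mordell–Lang theorem [H], estimates for the gonality of covers, and an infinitesimal Torelli theorem for generalised Prym varieties.

Our aim is to prove Theorem B without these results (cf. Theorem 3.2). We also obtain its versions for families, for affine curves and for $p$-ranks (cf. Theorems 3.3 and 3.4). We do not reprove Theorem A.

The saving comes from the fact that Theorem B does not prescribe the point at which $\pi_1$ changes. We look for a torsion section of the Jacobian which meets the theta divisor $\Theta$, although none of its $p$-power multiples is contained in $\Theta$. Up to isogeny, the Jacobian is the product of a constant part and a moving part. We choose the moving coordinate first, with a Galois orbit too large to lie in $\Theta$. We then move the constant coordinate into general position. The intersection with $\Theta$ may pass to another fibre, but it persists by Krull's principal ideal theorem.

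Several ideas are borrowed. The use of torsion points on $\Theta$ over $\overline{\mathbb F}_p$ comes from [R1], [R2], [PS] and [T3]. The preliminary passage to a cover without maps of small degree follows [T3]. The reduction to $\overline{\mathbb F}_p$ is the idea of [ST], Proposition 4.4. Other sources are named where they are used, and all lemmas are proved here.

In §1 we recall the theta divisor and prove two lemmas about it. In §2 we prove three lemmas on torsion points. The main theorems are stated in §3 and proved in §4.

## §1. Raynaud's Theta Divisor and the $p$-Rank of Étale Covers

All schemes have characteristic $p$, and $k_0=\overline{\mathbb F}_p$. An **$S$-curve** is a proper smooth $S$-scheme whose geometric fibres are connected curves of constant genus. A **base curve** is a smooth connected curve, not necessarily proper, over an algebraically closed field; its generic point is written $\eta$. A **coset** in an abelian variety is a translate of an abelian subvariety.

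Let $X$ be an $S$-curve of genus $g\ge2$, with relative Frobenius $F:X\to X_1$. Set
$$\mathcal B=F_*\mathcal O_X/\mathcal O_{X_1},\qquad J=\operatorname{Pic}^0(X_1/S).$$

**Theorem 1.1** (Raynaud). *There is a relative effective Cartier divisor $\Theta\subset J$, compatible with base change, such that on each geometric fibre:*

*(i) its support is the set of line bundles $L$ with $H^1(X_1,\mathcal B\otimes L)\neq0$;*

*(ii) it is algebraically equivalent to $p-1$ times a classical theta divisor.*

*Proof.* See [R1], Théorème 4.1.1, and [To], §§1.1.1, 1.2.2 and 1.2.3. ∎

For $N$ prime to $p$, the scheme $J[N]$ is finite étale over $S$. Put
$$\Theta_N=\{x\in J[N] : p^ix\in\Theta\text{ for some }i\ge0\}.$$
Multiplication by $p$ has finite order on $J[N]$, so $\Theta_N$ is locally the zero set of one function.

**Definition 1.2.** Let $S$ be a base curve. We say that $X$ **jumps** if some $\Theta_N$ has an isolated point or, equivalently, is not open in $J[N]$.

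The next lemma is a form of Raynaud's dictionary between $\Theta$ and $p$-ranks. Recall that the $p$-rank of a curve equals both $\dim\operatorname{Hom}(\pi_1,\mathbb Z/p)$ and the stable rank of Frobenius on $H^1(\mathcal O)$.

**Lemma 1.3.** *Let $S$ be a base curve, and suppose that $\Theta_N$ has an isolated point above $s\in S$. Let $R$ be the strict henselisation of $\mathcal O_{S,s}$. Then there is an $R$-curve, cyclic étale over $X_R$ of degree prime to $p$, whose $p$-rank is smaller at $s$ than at $\bar\eta$.*

*Proof.* The isolated point extends to a section of $J[N]$ over $R$. This is a line bundle $L$ on $X_{1,R}$, of the same order $n$ on both fibres. The associated $\mu_n$-torsor $Y_1\to X_{1,R}$ has geometrically connected fibres. It is the Frobenius twist of an étale cover of $X_R$, which has the same $p$-ranks. We have
$$H^1(Y_1,\mathcal O)=\bigoplus_{i\in\mathbb Z/n}H^1(X_{1,R},L^i)=H\oplus H',$$
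where $H$ collects the indices which are powers of $p$, and $H'$ the others. Both summands are free, compatible with base change, and stable under Frobenius.

On a geometric fibre, the Frobenius map $H^1(X_1,M)\to H^1(X_1,M^p)$ of a line bundle $M$ agrees, up to a semilinear bijection, with
$$H^1(X_1,M)\to H^1(X_1,F_*\mathcal O_X\otimes M).$$
The cokernel of this map is $H^1(X_1,\mathcal B\otimes M)$. By Theorem 1.1(i), Frobenius on $H$ is therefore bijective at $\bar\eta$ but not at $s$. Its stable rank on $H'$ cannot increase under specialisation. ∎

**Lemma 1.4.** *Let $\ell>5p$ be a prime. Let $Y$ be a proper smooth connected curve of genus $\ge2$ over an algebraically closed field $k$, with a faithful action of $G=(\mathbb Z/\ell)^4$. Then no component of its divisor $\Theta$ is a coset.*

*Proof.* Such a component $Z$ would be a fibre of a quotient map $\pi:J\to E$ onto an elliptic curve. Composing with an Abel–Jacobi map gives $\varphi:Y_1\to E$, of some degree $d\ge1$. The dual of $\pi$ is $\varphi^*:E\to J$, and $\pi\varphi^*=[d]$. Hence the classical theta divisor pulls back to $E$ with degree $d$, and $\mathcal O(Z)$ with degree $d^2$. The divisor $\Theta-Z$ is effective, hence nef. So $d^2\le(p-1)d$, that is, $d<p$.

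Let $Y'$ be the smooth proper curve whose function field is generated by the $G$-conjugates of $k(E)$ in $k(Y_1)$. Since $[k(Y_1):k(E)]=d$, some $d$ conjugates suffice. Thus $Y'$ is birational to a curve in $E^d\subset(\mathbb P^2)^d$, of degree at most $3d^2$ in the Segre embedding. Its genus $g'$ therefore satisfies
$$1\le g'\le (3d^2)^2/2<5p^4.$$
The group $G$ acts faithfully on $Y'$, because $[k(Y_1):k(Y')]\le d<\ell$.

If $g'=1$, then $G$ acts by translations, as $\ell>3$. But there are only $\ell^2$ translations killed by $\ell$. If $g'\ge2$, the Hurwitz bound, which holds for groups of order prime to $p$, gives $\ell^4\le84(g'-1)<420p^4$. This contradicts $\ell>5p$. ∎

## §2. Torsion Points on Subvarieties of Abelian Varieties

For an abelian group $M$, let $M\{p'\}$ be its subgroup of elements of finite order prime to $p$. For a set $\Lambda$ of primes, $M_\Lambda$ is the $\Lambda$-primary torsion subgroup, and $x_\Lambda$ is the $\Lambda$-primary part of a torsion element $x$. Every $k_0$-point of an abelian variety over $k_0$ is torsion.

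The first lemma is the counting argument of [R1], §4.3, with the choice $N=p^f-1$ used in [T2].

**Lemma 2.1.** *Let $U$ be a non-empty open subset of an abelian variety $A$ over $k_0$. There is $a\in A(k_0)\{p'\}$ with $p^ia\in U$ for all $i\ge0$.*

*Proof.* Assume $d=\dim A>0$, and fix a symmetric very ample line bundle $\mathcal L$. Let $V$ be a component of $A\setminus U$, of dimension $e<d$. Choose $e$ members of $|\mathcal L|$ through $0$ whose intersection with $[N]V$ is finite. Their pull-backs under $[N]$ lie in $|\mathcal L^{N^2}|$ and contain $A[N]$. Hence $V$ contains at most $N^{2e}\deg V$ points of $A[N]$.

Take $N=p^f-1$. The orbits of multiplication by $p$ on $A[N]$ have at most $f$ elements. So only $O(fN^{2d-2})$ of the $N^{2d}$ points have an orbit which leaves $U$. Any large $f$ will do. ∎

The second lemma is the theorem of Anderson–Indik [AI], in a known general form (cf. [BT], [P]).

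**Lemma 2.2.** *Let $Z$ be an irreducible projective variety over $k_0$. Let $\varphi:Z\to B$ be a morphism to an abelian variety whose image lies in no proper coset. Let $\Lambda$ be a finite set of primes, possibly containing $p$, and let $c\in B(k_0)_\Lambda$. Then the points $z\in Z(k_0)$ with $\varphi(z)_\Lambda=c$ are dense in $Z$.*

*Proof.* Assume $B\ne0$. By Bertini's theorem, hyperplanes cut out an irreducible curve $C\subset Z$ meeting any given non-empty open set. This curve meets every closed subset of codimension one, so a non-constant morphism from $Z$ to a projective variety cannot contract it. Applying this to the quotients of $B$, we see that $\varphi(C)$ lies in no proper coset.

Replace $C$ by its normalisation, and let $Q$ be its Jacobian. Then $\varphi$ induces a surjective homomorphism $h:Q\to B$. Translate the embedding $C\subset Q$ so that $h|_C=\varphi-c$. It suffices to find infinitely many $x\in C(k_0)$ with $x_\Lambda=0$ in $Q$.

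Let $C\subset Q$ be defined over $\mathbb F_q$, with Frobenius endomorphism $\Phi$ of $Q$. The curve $C'=(\Phi-1)^{-1}(C)$ is smooth. It is geometrically connected because $\pi_1(C)\to\pi_1(Q)$ is surjective (cf. [M], §9).

Write $Q(k_0)_\Lambda\simeq\bigoplus_{m\in\Lambda}(\mathbb Q_m/\mathbb Z_m)^{h_m}$. Every prime factor of the length of a $\Phi$-orbit in this group divides $\prod_{m\in\Lambda}m\,|\mathrm{GL}_{h_m}(\mathbb F_m)|$. So if $n$ is a large prime and $w\in C'(\mathbb F_{q^n})$, then $w_\Lambda$, being fixed by $\Phi^n$, is fixed by $\Phi$. Hence $x=(\Phi-1)w\in C$ has $x_\Lambda=0$. By Weil's bound there are infinitely many such $w$ as $n$ varies, and $\Phi-1$ is finite. ∎

The third lemma takes the place of Hrushovski's theorem. The device of moving a torsion point by a point of order $\ell$ is Boxall's [B].

We use two classical theorems. Here $K$ is the function field of a curve over $k_0$, and $G_K$ is its absolute Galois group.

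- *Class field theory* (cf. [KL]). Let $K_0$ be a global field of characteristic $p$, and $\ell\ne p$ a prime. The group $G_{K_0k_0}$ has finite image in every abelian pro-$\ell$ quotient of $G_{K_0}$ which is ramified at only finitely many places.
- *Lang–Néron* (cf. [C]). If an abelian variety over $K$ has zero $K/k_0$-trace, its group of $K$-points is finitely generated.

Call an abelian variety over $K$ **moving** if it is a product $B_1\times\dots\times B_r$, with $r\ge0$, of geometrically simple abelian varieties, none of which is isogenous over $\bar K$ to one defined over $k_0$. The $B_j$ then have zero trace over every finite extension of $K$.

**Lemma 2.3.** *Let $A$ be an abelian variety over $k_0$, let $B$ be a moving abelian variety over $K$, and let $D\subset A_K\times_K B$ be closed. There are a finite set of primes $\Lambda\not\ni p$ and a point $c\in B(\bar K)_\Lambda$ with the following property. For all $a\in A(k_0)$, all $i\ge0$, and all $y\in B(\bar K)\{p'\}$ with $y_\Lambda=c$,*
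$$(a,p^iy)\in D\ \Longrightarrow\ \{a\}\times B\subset D.$$

*Proof.* Assume $B\ne0$. To each prime $\ell>\max(p,2\dim B)$ assign a factor $B_{j(\ell)}$, using every factor infinitely often.

*Step 1. Some $\gamma_\ell\in G_K$ acts non-trivially on the Tate module $T_\ell B_{j(\ell)}$, but trivially on $B[\ell]$ and on $T_mB$ for all primes $m\neq\ell,p$.*

Choose a global field $K_0\subset K^{\rm sep}$ with $K\subset K_0k_0$, over which the $B_j$ and the points of $B[\ell]$ are defined. The image of $G_{K_0}$ on $T_\ell B_{j(\ell)}$ is pro-$\ell$, so it is also the image of a Sylow pro-$\ell$ subgroup $P\subset G_{K_0}$. This image is not abelian. Otherwise, by class field theory, all of $B_{j(\ell)}[\ell^\infty]$ would be rational over a finite extension of $K$, contrary to Lang–Néron.

Let $\gamma_\ell$ be a commutator in $P$ with non-trivial image. It lies in $G_K$, because $\operatorname{Gal}(K_0k_0/K_0)$ is abelian. For $m\ne\ell,p$, the group $\mathrm{GL}(T_mB)$ has an open pro-$m$ subgroup, so $P$ acts on $T_mB$ through a finite $\ell$-group. The absolutely irreducible representations of such a group in characteristic $0$ have $\ell$-power degree, and $2\dim B<\ell$. Hence this action is abelian, and $\gamma_\ell$ acts trivially on $T_mB$.

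*Step 2. Choice of $\Lambda$ and $c$.*

Let $c_\ell\in B_{j(\ell)}[\ell^\infty]$ be a point of least order not fixed by $\gamma_\ell$. Since $\ell c_\ell$ is fixed, $d_\ell=\gamma_\ell c_\ell-c_\ell$ has order $\ell$. So $d_\ell$ is fixed by $\gamma_\ell$, and
$$\gamma_\ell^{\,n}c_\ell=c_\ell+nd_\ell\qquad(n\in\mathbb Z).$$
The group $\Gamma$ generated by all the $d_\ell$ meets each simple factor $B_j$ in an infinite subgroup, so it is Zariski dense in $B$. By noetherianity, there is a finite set $\Lambda$ of our primes such that
$$\bigcap_{d\in\Gamma_\Lambda}\bigl(D-(0,d)\bigr)=\bigcap_{d\in\Gamma}\bigl(D-(0,d)\bigr).$$
Put $c=\sum_{\ell\in\Lambda}c_\ell$.

Let $a$, $i$ and $y$ be as in the statement. Each $\gamma_\ell$ moves only the $\ell$-primary part of $y$, so the Galois orbit of $y$ contains $y+\Gamma_\Lambda$. As $p\Gamma_\Lambda=\Gamma_\Lambda$, the orbit of $p^iy$ contains $p^iy+\Gamma_\Lambda$. Both $a$ and $D$ are defined over $K$. So if $(a,p^iy)\in D$, then $D$ contains $\{a\}\times(p^iy+\Gamma_\Lambda)$. It then contains $\{a\}\times(p^iy+\Gamma)$, which is dense in $\{a\}\times B$. ∎

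## §3. Fundamental Groups in Non-isotrivial Families of Curves

Let $k$ be a field of characteristic $p$, and $S$ a connected $k$-scheme of finite type. Let $X$ be an $S$-curve of genus $g$, and $\Delta\subset X$ a divisor which is finite étale of degree $n\ge0$ over $S$. Assume $2g-2+n>0$.

**Definition 3.1.** The family $(X,\Delta)$ is **isotrivial** if its classifying map to the coarse moduli space over $k$ takes a single value.

Over a base curve, a family is isotrivial as soon as its closed fibres fall into finitely many isomorphism classes.

For $s\in S$, the tame fundamental group $\pi_1^t(X_{\bar s}\setminus\Delta_{\bar s})$ is topologically finitely generated and does not depend on the geometric point $\bar s$. For $s\in\overline{\{t\}}$ there is a surjective specialisation homomorphism between these groups ([SGA1], X and XIII). A surjective endomorphism of a finitely generated profinite group is injective. So the specialisation homomorphism is an isomorphism exactly when the two groups are abstractly isomorphic.

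The main theorem is the following.

**Theorem 3.2.** *Let $g\ge2$, and let $\mathcal S\subset\mathcal M_{g,k}$ be a locally closed subvariety of positive dimension. There are $x,y\in\mathcal S$ with $x\in\overline{\{y\}}$ and $\pi_1(x)\not\simeq\pi_1(y)$.*

It is a consequence of the next statement, which covers Theorems 3.9, 3.12 and 3.13 of [ST].

**Theorem 3.3.** *If $(X,\Delta)$ is not isotrivial, there are $s,t\in S$ with $s\in\overline{\{t\}}$ and*
$$\pi_1^t(X_{\bar s}\setminus\Delta_{\bar s})\not\simeq\pi_1^t(X_{\bar t}\setminus\Delta_{\bar t}).$$
*The full fundamental groups of these two fibres are also non-isomorphic.*

Both theorems follow from a more precise result on $p$-ranks.

**Theorem 3.4.** *Let $k$ be algebraically closed, $S$ a base curve over $k$, and $X$ a non-isotrivial $S$-curve of genus $g\ge2$. There is a closed point $s\in S$ with the following property. Over the strict henselisation $R$ of $\mathcal O_{S,s}$, there is a tower of $R$-curves $Y'\to Y\to X_R$, both steps abelian and étale of degree prime to $p$, such that the $p$-rank of $Y'$ is smaller at $s$ than at $\bar\eta$.*

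*Remark 3.5.* Removing points from $S$ shows that there are infinitely many such $s$. Theorem 3.10 of [ST], where the cover is defined over a finite étale cover of the base, also follows, since prime-to-$p$ covers of a fibre extend in this way (cf. [St], Proposition 2.3). We shall not need this.

## §4. Proofs of the Main Theorems

We shall use the following lemma twice: to move a torsion point, and to pass from $k_0$ to $k$.

**Lemma 4.1.** *Let $V\to T$ be a smooth morphism of relative dimension one between $k_0$-schemes of finite type, with $T$ integral. Let $D\subset V$ be locally the zero set of one function. If one fibre of $D\to T$ has an isolated point, then so does every fibre over some non-empty open subset of $T$.*

*Proof.* The points of $D$ which are isolated in their fibre form an open subset $D^0$. It is non-empty and quasi-finite over $T$. By Krull's principal ideal theorem, $\dim D^0\ge\dim V-1=\dim T$. So the image of $D^0$ is dense and constructible. ∎

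**Proposition 4.2.** *Let $S$ be a base curve over $k_0$, and $X$ an $S$-curve of genus $\ge2$. Assume that no component of any $\Theta_s$, $s\in S(k_0)$, is a coset. If $X$ does not jump, then $X$ is isotrivial.*

*Proof.* The sets $\Theta_N$ remain open after base change, so we may replace $S$ by any base curve dominating it. Apply Poincaré's reducibility theorem to $J_{\bar\eta}$ and spread out. We may then assume that there is an isogeny of abelian $S$-schemes
$$u:A\times B\to J,$$
where $A$ is an abelian variety over $k_0$, and $B$ is an abelian $S$-scheme whose generic fibre over $K=k_0(S)$ is moving. Either factor may be zero. Set
$$D=u^*\Theta,\qquad W=\{a\in A(k_0):\{a\}\times B\subset D\}.$$
Then $W$ is a proper closed subset of $A$.

*Step 1. The support of $D$ is $W\times B$.*

Suppose not. Then for some $s\in S(k_0)$, a component $Z$ of $D_s$ is not contained in $W\times B_s$. The projection of $Z$ to $B_s$ lies in no proper coset $H$. Otherwise $Z=A\times H$ by dimension, and the component $u(Z)$ of $\Theta_s$ would be a coset.

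Take $\Lambda$ and $c$ from Lemma 2.3, applied to $D_\eta$. Fix a specialisation isomorphism
$$B(\bar K)\{p'\}\xrightarrow{\sim}B_s(k_0)\{p'\},\qquad y\mapsto\bar y.$$
Apply Lemma 2.2 to $Z\to B_s$, the set $\Lambda\cup\{p\}$ and the point $\bar c$. We obtain a point $(a_1,\bar y)\in Z$ with $a_1\notin W$, where $y\in B(\bar K)\{p'\}$ and $y_\Lambda=c$. By Lemma 2.3,
$$(a,p^iy)\notin D\quad\text{for all }a\in A(k_0)\setminus W\text{ and all }i\ge0.\tag{$*$}$$

Let $S'\subset B$ be the closure of $y$. It is a base curve, finite étale over $S$, and it passes through $\bar y$. By $(*)$, the fibre of
$$D\cap(A\times S')\to A$$
over $a_1$ is finite, and it is non-empty by construction. Lemma 4.1 gives a non-empty open $U\subset A\setminus W$ such that $\{a\}\times S'$ meets $D$ for every $a\in U(k_0)$. By Lemma 2.1, choose $a\in A(k_0)\{p'\}$ with $p^ia\in U$ for all $i\ge0$.

Let $N$ be the order of $(a,y)$. The isogeny $u$ maps the curve $\{a\}\times S'$ into $J[N]$. Some closed point of this curve lands in $\Theta_N$, because $a\in U$. Its generic point does not, because $(p^ia,p^iy)\notin D$ for all $i$ by $(*)$. So $\Theta_N$ is not open, and $X$ jumps. This is a contradiction.

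*Step 2. The family is isotrivial.*

For $a\notin W$, the ample divisor $D_s$ misses $\{a\}\times B_s$. Hence $B$ has relative dimension zero, and $D=D_0\times S$ for an ample divisor $D_0$ on $A$. Thus every $s\in S(k_0)$ gives an isogeny $u_s:A\to J_s$ with $u_s^*\Theta_s=D_0$.

Let $\Sigma\subset A$ be the scheme-theoretic stabiliser of $D_0$. It is finite, since $D_0$ is ample, and it contains $\ker u_s$. By faithful flatness, $\Sigma/\ker u_s$ stabilises $\Theta_s$. It therefore lies in the kernel of the polarisation defined by $\Theta_s$. By Theorem 1.1(ii) this kernel is $J_s[p-1]$, which is étale. So $\ker u_s$ is an open and closed subscheme of $\Sigma$, and there are only finitely many of these.

The subgroup scheme $\ker u_s$ determines the pair $(J_s,\Theta_s)$, hence the principal polarisation of $J_s$. By Torelli's theorem ([M], §12) it determines $X_{1,s}$, hence $X_s$. So the closed fibres of $X$ fall into finitely many isomorphism classes. ∎

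*Proof of Theorem 3.4.* After replacing $S$ by a base curve étale over it, we may assume that $X$ has a section. Choose $s_1,s_2\in S(k)$ with non-isomorphic fibres. Spread these data out to
$$\mathcal X\to\mathcal V\to T,$$
where $T$ is the spectrum of a finitely generated $k_0$-subalgebra of $k$. Here $\mathcal V\to T$ is a smooth model of $S$ whose geometric fibres are connected curves, $\mathcal X$ is a $\mathcal V$-curve with a section, and $s_1,s_2$ extend to sections of $\mathcal V\to T$. The two resulting morphisms $T\to\mathcal M_{g,k_0}$ are distinct, so they differ at some $t\in T(k_0)$. Hence $\mathcal X_t\to\mathcal V_t$ is not isotrivial.

Fix a prime $\ell>5p$. Embed $\mathcal X$ in its relative Jacobian by means of the section, and let $\mathcal Y\to\mathcal X$ be the pull-back of multiplication by $\ell$. On each geometric fibre this is a connected étale Galois cover with group $(\mathbb Z/\ell)^{2g}$. A curve of genus $\ge2$ has a finite automorphism group, hence only finitely many Galois quotients. So $\mathcal Y_t\to\mathcal V_t$ is not isotrivial either.

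By Lemma 1.4 and Proposition 4.2, $\mathcal Y_t$ jumps. That is, for some $N$, the set $\Theta_N\subset J[N]$ attached to $\mathcal Y/\mathcal V$ has an isolated point in its fibre over $t$. By Lemma 4.1, applied to $J[N]\to T$, the same holds over the generic point of $T$. Hence $Y=\mathcal Y\times_Tk$ jumps, and Lemma 1.3 supplies the cover $Y'$. ∎

*Proof of Theorem 3.3.* The image of the classifying map is connected, constructible and not a point, so it has positive dimension. Hence $S_{\bar k}$ contains a base curve on which the family is not isotrivial. We may therefore assume that $k=\bar k$ and that $S$ is a base curve.

If $n=0$, put $X'=X$. If $n>0$, fix a prime $\ell\ge5$ different from $p$. The maximal pro-$\ell$ quotient of $\pi_1^t(X_{\bar\eta}\setminus\Delta_{\bar\eta})$ is the pro-$\ell$ completion of a free group in which the inertia generators are non-trivial. Free groups are residually $\ell$-groups. So there is a Galois cover of $X_{\bar\eta}$ of $\ell$-power degree whose branch locus is exactly $\Delta_{\bar\eta}$. It has genus $\ge2$ by Riemann–Hurwitz, since $2g-2+\frac45n>0$.

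After replacing $S$ by a base curve dominating it, this cover extends to an $S$-curve $X'\to X$ with the same properties on every fibre. The pair $(X_s,\Delta_s)$ is determined by $X'_s$ and a subgroup of the finite group $\operatorname{Aut}(X'_s)$. So $X'$ is not isotrivial.

In both cases, apply Theorem 3.4 to $X'$, obtaining $s$ and $Y'$. The cover $Y'\to X_R$ is étale outside $\Delta$ and tame along $\Delta$. It defines open subgroups $\Pi_{\bar\eta}$ and $\Pi_s$ of the two tame fundamental groups, and the first is the preimage of the second under specialisation. A tame $\mathbb Z/p$-cover is étale. Hence the dimensions of $\operatorname{Hom}(\Pi_{\bar\eta},\mathbb Z/p)$ and $\operatorname{Hom}(\Pi_s,\mathbb Z/p)$ are the $p$-ranks of $Y'_{\bar\eta}$ and $Y'_s$, which differ. So the specialisation homomorphism is not an isomorphism, and the first assertion follows.

For $n=0$ the second assertion is the same as the first. For $n>0$ it follows, as in [ST], from [T1], Corollary 1.5: for smooth curves over algebraically closed fields of characteristic $p$, the isomorphism class of $\pi_1$ determines that of $\pi_1^t$. ∎

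*Proof of Theorem 3.2.* Take the fine moduli scheme of curves of genus $g$ with a level-$m$ structure, where $m\ge3$ is prime to $p$. It is finite and surjective over $\mathcal M_{g,k}$. Let $S$ be an irreducible component of positive dimension of the preimage of $\mathcal S$. The universal curve over $S$ is not isotrivial. Apply Theorem 3.3 with $n=0$, and let $x$ and $y$ be the images of $s$ and $t$ in $\mathcal S$. ∎

## References

[AI] Anderson, G., Indik, R., On primes of degree one in function fields, Proc. Amer. Math. Soc. 94 (1985), 31–32.

[B] Boxall, J., Sous-variétés algébriques de variétés semi-abéliennes sur un corps fini, in Number theory (Paris, 1992–1993), London Math. Soc. Lecture Note Ser. 215, 1995, 69–80.

[BT] Bogomolov, F., Tschinkel, Yu., Curves in abelian varieties over finite fields, Internat. Math. Res. Notices 2005, No. 4, 233–238.

[C] Conrad, B., Chow's $K/k$-image and $K/k$-trace, and the Lang–Néron theorem, Enseign. Math. 52 (2006), 37–108.

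[H] Hrushovski, E., The Mordell–Lang conjecture for function fields, J. Amer. Math. Soc. 9 (1996), 667–690.

[KL] Katz, N., Lang, S., Finiteness theorems in geometric classfield theory, Enseign. Math. 27 (1981), 285–319.

[M] Milne, J. S., Jacobian varieties, in Arithmetic geometry, Springer, 1986, 167–212.

[P] Poonen, B., Multiples of subvarieties in algebraic groups over finite fields, Internat. Math. Res. Notices 2005, No. 24, 1487–1498.

[PS] Pop, F., Saïdi, M., On the specialization homomorphism of fundamental groups of curves in positive characteristic, in Galois groups and fundamental groups, MSRI Publ. 41, 2003, 107–118.

[R1] Raynaud, M., Sections des fibrés vectoriels sur une courbe, Bull. Soc. Math. France 110 (1982), 103–125.

[R2] Raynaud, M., Sur le groupe fondamental d'une courbe complète en caractéristique $p>0$, in Arithmetic fundamental groups and noncommutative algebra, Proc. Sympos. Pure Math. 70, 2002, 335–351.

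[S] Saïdi, M., On complete families of curves with a given fundamental group in positive characteristic, Manuscripta Math. 118 (2005), 425–441.

[SGA1] Grothendieck, A., Revêtements étales et groupe fondamental, Lecture Notes in Math. 224, Springer, 1971.

[ST] Saïdi, M., Tamagawa, A., Variation of fundamental groups of curves in positive characteristic, arXiv:1510.06867.

[St] Stix, J., A monodromy criterion for extending curves, Internat. Math. Res. Notices 2005, No. 29, 1787–1802.

[T1] Tamagawa, A., On the fundamental groups of curves over algebraically closed fields of characteristic $>0$, Internat. Math. Res. Notices 1999, No. 16, 853–873.

[T2] Tamagawa, A., On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$, in Galois groups and fundamental groups, MSRI Publ. 41, 2003, 47–105.

[T3] Tamagawa, A., Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups, J. Algebraic Geom. 13 (2004), 675–724.

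[To] Tong, J., Diviseur thêta et formes différentielles, Math. Z. 264 (2010), 521–569.
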